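\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\epsilon\varepsilon
\let\phi\varphi
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\PSL{\mathsf{PSL}_2(\Z)}
\DeclareMathOperator{\Aut}{Aut}

\title{Statistics of subgroups of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bassino, Nicaud and Weil determined, up to a bounded factor, the number of subgroups of $\PSL$ whose Stallings graph has $n$ vertices. We extend their theorem to every finitely generated virtually free group $G$ that is not virtually cyclic, and we obtain an asymptotic equivalent. More precisely, along each residue class modulo a suitable integer, the number of size $n$ subgroups of $G$ is equivalent to $c\,n^{\mu n}\exp(P(n^{1/q}))\,n^\beta(\log n)^k$, where $\mu$ is a positive rational number and $P$ is a polynomial of degree at most $q$. An equivalent of the same form holds for the number of subgroups of index at most $n$, and for the number of free subgroups of size at most $n$. When $G$ is a free product of finite groups and a free group, the equivalent for size $n$ subgroups is computed explicitly.
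\end{abstract}

\tableofcontents

\section{Introduction}

The finitely generated virtually free groups are the fundamental groups of finite graphs of finite groups \cite{KPS,Serre}. They include the free groups of finite rank, the modular group $\PSL=\Z_2\ast\Z_3$ and the Hecke groups, as well as $\mathsf{SL}_2(\Z)$, $\mathsf{GL}_2(\Z)$ and all amalgams and HNN extensions of finite groups. Throughout the paper, $G$ is such a group, and it is not virtually cyclic.

The finite index subgroups of these groups have been counted for a long time. Hall \cite{Hall} dealt with free groups in 1949. In 1976, Newman \cite{Newman} found an asymptotic equivalent of the number $a_n$ of index $n$ subgroups of a free product of cyclic groups, and in 1996 M\"uller \cite{Muller96} treated free products of finite groups and free groups. Other special families have been handled since, such as the free products of virtually cyclic right-angled Coxeter groups \cite{BPR}. For an arbitrary $G$, M\"uller \cite{Muller91} counted the finite index subgroups that are free. Without freeness, the best general result we know of is that of Schlage-Puchta \cite{SP}, who showed in 2010 that $\limsup \log a_n/(n\log n)$ is a rational number, given by a linear program.

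Subgroups of infinite index can be counted according to the size of their Stallings graphs \cite{Stallings}. Bassino, Nicaud and Weil did this for free groups \cite{BNW08}, and then for $\PSL$, where they showed \cite[Theorem 7.3]{BNW} that the number $H_n$ of size $n$ subgroups satisfies
\begin{equation}\label{eq: BNW}
H_n=\Theta\left(n^{\frac n6+\frac12}\exp\left(-\tfrac n6+n^{\frac23}+n^{\frac12}+\tfrac13n^{\frac13}\right)\right).
\end{equation}
They proposed free products of cyclic groups as the next case to study. Their later papers \cite{BNW24,BNW25} go further into the modular group, and we are not aware of an extension of \eqref{eq: BNW} to other groups with torsion.

In this paper we treat every $G$. We use a notion of size which agrees with those of \cite{BNW08,BNW}, and which is the index for finite index subgroups. Our main result (Theorem~\ref{thm: main}) is that there exist integers $M,q\ge1$, a rational number $\mu>0$ and a real polynomial $P$ of degree at most $q$ such that, for every residue $j$,
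\begin{equation}\label{eq: main}
H_n\sim c_j\ n^{\mu n}\exp\left(P(n^{1/q})\right)\ n^{\beta_j}(\log n)^{k_j}\qquad(n\equiv j \bmod M),
\end{equation}
with $c_j>0$, $\beta_j\in\R$ and $k_j\in\N$. The subgroup growth function $a_1+\dots+a_n$ of $G$ has an equivalent of the same form (Theorem~\ref{thm: finite index}). In this generality we compute only $\mu$; the other constants are shown to exist. For free products of finite groups and free groups, which include the groups proposed in \cite{BNW}, we make \eqref{eq: main} explicit (Theorem~\ref{thm: free products}).

The proof of \eqref{eq: BNW} rests on the independence of the two free factors, which reduces the problem to saddle point estimates in one variable. This independence is lost when the edge groups are not trivial. What remains is a sum of products of factorials and inverse factorials over the integer points of a polytope (Sections~\ref{sec: description} and~\ref{sec: counting}). We have no control over the maxima of the summand: they might be degenerate, non-isolated or on the boundary. Nor do we know that connected graphs are typical.

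We get around the first difficulty without locating the maxima. The sum satisfies a linear recurrence with polynomial coefficients, which determines its asymptotic form except for a possible oscillating factor. Two digressions rule this factor out. In Section~\ref{sec: integrals} we show that parametric integrals of functions definable in the real exponential field are definable up to an arbitrarily small relative error, and hence cannot oscillate. In Section~\ref{sec: sums} we transfer this property to sums.

Connectedness is handled in Section~\ref{sec: connectedness}. The main theorem is proved in Section~\ref{sec: asymptotics}, where we also estimate the rank of a random subgroup. Section~\ref{sec: finite and free} deals with finite index subgroups and free subgroups.

\section{Combinatorial description of the subgroups of $G$}\label{sec: description}

We fix an action of $G$ on a locally finite tree $T$ without leaves, with finite stabilizers, finite quotient and no edge inversion \cite{KPS,Serre}. The edges of $T$ are oriented in a $G$-invariant way. We also fix a vertex $o$ and a finite subtree $D$ containing $o$, such that the components of $T\setminus GD$ are finite. For instance, $D$ may be any finite subtree that contains $o$ and meets every orbit of vertices. All constants may depend on these choices. The stabilizer of a vertex or edge $z$ is written $G_z$.

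\subsection{Stallings graphs and size}

If $H$ is a finitely generated subgroup of $G$, let $T_H$ be the least subtree of $T$ containing the orbit $Ho$. It is the union of the $H$-translates of the segments $[o,ho]$, where $h$ runs over a finite generating set. The \emph{Stallings graph} $\Gamma(H)=H\backslash T_H$ is therefore finite, and so is the \emph{size} of $H$, defined by
$$|H|=\#\{Hg \mid gD\cap T_H\ne\emptyset\}.$$
If $H$ has finite index, then $T$ lies within bounded distance of $T_H$, so $T_H=T$ because $T$ has no leaves. Conversely, if $T_H=T$, then $H$ has finite index, equal to $|H|$. We let $H_n$ be the number of size $n$ subgroups of $G$.

\begin{example}\label{ex: free products}
Let $G=G_1\ast\dots\ast G_k\ast F_s$, where the $G_i$ are finite and non-trivial and $F_s$ is free of rank $s$. The vertices of the standard tree are the elements $g\in G$ and the cosets $gG_i$. Its edges join $g$ to each $gG_i$, and to $gt$ for each basis letter $t$ of $F_s$. Take $o=1$ and $D=\{o\}$. The elements of $G$ on the segment $[o,ho]$ are the prefixes of the normal form of $h$. Thus $|H|$ counts the cosets visited when the normal forms of the elements of $H$ are read in the Schreier graph. This is the size used in \cite{BNW08} for free groups and in \cite{BNW} for $\PSL$.

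For an amalgam of two finite groups, such as $\mathsf{GL}_2(\Z)$, one can likewise subdivide the Bass--Serre tree, let $o$ be the midpoint of an edge and take $D=\{o\}$.
\end{example}

\subsection{Structures}

The following objects are a version of Bass's immersions of graphs of groups \cite{Bass}; see also \cite{ME}. A \emph{structure} is a graph $Z$ with an action of $G$, such that $G\backslash Z$ is finite, together with
\begin{itemize}
\item a $G$-equivariant and locally injective graph morphism $\pi\colon Z\to T$,
\item and at most one distinguished vertex, called the \emph{root}, which lies in $\pi^{-1}(o)$.
\end{itemize}
We require every vertex outside the orbit of the root to have degree at least 2. Isomorphisms must respect the action, the map $\pi$ and the root. The \emph{components} of a structure are the preimages of the connected components of $G\backslash Z$, and the structure is \emph{connected} if it has exactly one component.

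Since $T$ is a tree, $\pi$ is injective on every connected subgraph of $Z$. In particular $\pi^{-1}(D)$ is a finite forest. The \emph{size} of $Z$ is the number of trees in this forest, that is,
\begin{equation}\label{eq: size}
|Z|=\sum_{v\text{ vertex of }D}\#\pi^{-1}(v)-\sum_{e\text{ edge of }D}\#\pi^{-1}(e).
\end{equation}

If $S$ is a subtree of $T$ invariant under a subgroup $H$, we write $G\times_HS$ for the disjoint union of the trees $gS$, indexed by the cosets $gH$. Every connected structure has this form: take for $S$ the image of a maximal connected subgraph of $Z$, and for $H$ the stabilizer of that subgraph. Then $G\backslash Z=H\backslash S$ and $|Z|=\#\{Hg\mid gD\cap S\neq\emptyset\}$.

\begin{lemma}\label{lm: bijection}
The map $H\mapsto G\times_HT_H$, with root $o\in T_H$, is a size-preserving bijection from the finitely generated subgroups of $G$ to the isomorphism classes of connected rooted structures. These structures have no non-trivial automorphism.

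Moreover, there is an integer $\kappa$ such that, for every structure $Z$, the graph $G\backslash Z$ has at most $\kappa|Z|$ vertices and edges.
\end{lemma}

\begin{proof}
A vertex of $T_H$ outside $Ho$ is interior to a segment joining two points of $Ho$, so $G\times_HT_H$ is a structure. Conversely, write a connected rooted structure as $G\times_HS$, where $S$ is the tree containing the root. Then $H$ is finitely generated, since it acts on $S$ with finite quotient and finite stabilizers, and $S\supseteq T_H$. If $S\ne T_H$, a vertex of $S$ at maximal distance from $T_H$ is a leaf outside $Ho$, which is forbidden. So $S=T_H$. An automorphism fixes the root, hence all of $S$, and it is trivial by equivariance.

For the last statement we may assume that $Z=G\times_HS$. The tree $S$ contains $o$ or is infinite, so it meets $GD$. The components of $T\setminus GD$ have bounded diameter, so every vertex of $S$ is within bounded distance of $S\cap GD$. Finally, $S\cap GD$ consists of $\O(|Z|)$ orbits under $H$.
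\end{proof}

\section{Counting strategy for finitely generated subgroups of $G$}\label{sec: counting}

We count isomorphism classes of structures, giving $Z$ the \emph{weight} $1/|\Aut Z|$.

\subsection{Counting structures of a given combinatorial type}

With a vertex $z$ of a structure we associate the triple $(\pi(z),G_z,E)$, where $E$ is the image of the set of edges at $z$. The \emph{type} of the orbit of the root is the triple of the root itself, and we call it a root type. The type of any other orbit of vertices is the corresponding $G$-orbit of triples; there, $|E|\ge2$. The type of the orbit of an edge $e$ is the $G$-orbit of the pair $(\pi(e),G_e)$.

There are finitely many possible vertex and edge types, say $p$. The \emph{combinatorial type} of $Z$ is the vector $x\in\N^p$ that lists the number of orbits of each type. By \eqref{eq: size}, we have $|Z|=\sigma(x)$ for a linear form $\sigma$ with integer coefficients. The Euler characteristic $\chi(x)$ of the graph $G\backslash Z$ is a linear form as well.

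The type of an orbit of vertices determines how many orbits of edges of each type start there, and how many end there. Counting the orbits of edges of type $i$ by their origins, and then by their ends, gives two linear expressions for $x_i$. We call these the \emph{balance equations}. For $\rho\in\{0,1\}$, let $X_\rho$ be the set of their solutions in $\Z^p$ whose root coordinates add up to $\rho$. Then $X_0$ is a subgroup of $\Z^p$ and $X_1$ is a coset of $X_0$.

\begin{proposition}\label{prop: W}
Let $\omega_i=1$ if $i$ is an edge type and $\omega_i=-1$ if $i$ is a vertex type. There are constants $\alpha_i>0$ such that, for each $x\in(X_0\cup X_1)\cap\N^p$, the structures of combinatorial type $x$ have total weight
\begin{equation}\label{eq: W}
W(x)=\prod_{i=1}^p\alpha_i^{x_i}\,(x_i!)^{\omega_i}.
\end{equation}
\end{proposition}

\begin{proof}
Cut every edge at its midpoint. This leaves a union $\Sigma$ of orbits of stars, which is determined by $x$ up to isomorphism. If an orbit of stars of type $i$ has $m_i$ automorphisms (so $m_i=1$ for a root type), then $|\Aut\Sigma|=\prod m_i^{x_i}x_i!$, the product being over vertex types.

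A gluing of $\Sigma$ is an equivariant bijection, compatible with $\pi$, from its outgoing half-edges to its incoming half-edges. By the balance equations, both sets have $x_i$ orbits of each edge type $i$. If such an orbit has $m_i$ automorphisms, there are $\prod m_i^{x_i}x_i!$ gluings, the product being over edge types. Each gluing yields a structure $Z$ of type $x$. The isomorphism classes are the orbits of $\Aut\Sigma$ on gluings, and the stabilizer of a gluing is $\Aut Z$. The orbit-stabilizer formula gives \eqref{eq: W} with $\alpha_i=m_i^{\omega_i}$.
\end{proof}

This is a form of the configuration model \cite{Bollobas}. In the finite index case, counting by orbit types is also the starting point of \cite{SP}. We set $W(x)=0$ if $x\notin\N^p$.

\subsection{From structures to subgroups}

Let $C(x)$ be the total weight of the connected structures of type $x$. By Lemma~\ref{lm: bijection},
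\begin{equation}\label{eq: Hn}
H_n=\sum_{x\in X_1,\ \sigma(x)=n}C(x).
\end{equation}
Consider the series $\mathbf W=\sum W(x)Y^x$ and $\mathbf C=\sum C(x)Y^x$ in $p$ variables, where $x$ runs over $(X_0\cup X_1)\cap\N^p$. We multiply such series with the convention that monomials with two or more roots are zero. A structure with $m_i$ components isomorphic to $Z_i$ has $\prod m_i!\,|\Aut Z_i|^{m_i}$ automorphisms, and therefore
\begin{equation}\label{eq: exp}
\mathbf W=\exp(\mathbf C).
\end{equation}
We will use \eqref{eq: exp} to approximate $C(x)$ by a finite linear combination of translates of $W(x)$. The next two sections study sums of such combinations.

\section{Analytic digression: integrals of definable functions}\label{sec: integrals}

A set or a function is \emph{definable} if it is first-order definable, with real parameters, in $(\R,+,\times,<,\exp)$. We use the following known facts.
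\begin{itemize}
\item[(D1)] This structure is o-minimal \cite{Wilkie}. Consequently \cite{vdD}, in a definable family, the subsets of $\R$ have a bounded number of components, and the functions of one variable are $C^1$ and monotone on each of a bounded number of intervals, which cover their domain up to finitely many points. Definable families of non-empty sets have definable choice functions. Every definable function $\R\to\R$ has a limit, possibly infinite, at $+\infty$.
\item[(D2)] Let $f\colon\R^k\to\R$ be definable. There are an integer $m$ and finitely many systems $\Pi(x,u)=0$, each made of $m$ polynomial equations in the $x_i$, $e^{x_i}$, $u_j$, $e^{u_j}$ ($j\le m$), with the following property. For every $x$, one of the systems has a solution $u$ with $u_1=f(x)$ and $\det(\partial\Pi/\partial u)\ne0$. This is the description of definable closure in \cite[Section 4]{JW}, made uniform in $x$ by the compactness theorem.
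\end{itemize}

Integrals of definable functions need not be definable \cite{DMM}. Definable approximations with a small additive error were studied by Karpinski and Macintyre \cite{KM}, but we need a small relative error. The iteration in the next proof is modeled on Rosenlicht's asymptotic integration in Hardy fields \cite{Rosenlicht}.

\begin{proposition}\label{prop: integrals}
Let $f\colon\R^k\times\R^d\to[0,\infty)$ be definable, and suppose that each function $f_a=f(a,\cdot)$ is bounded and has bounded support. For every $0<\epsilon<1$, there is a definable function $g$ such that, for all $a\in\R^k$,
$$(1-\epsilon)\int_{\R^d}f_a\ \le\ g(a)\ \le\ \int_{\R^d}f_a.$$
\end{proposition}

\begin{proof}
By Fubini's theorem and induction on $d$, it suffices to treat the case $d=1$. Below, implied constants depend on $f$ only. Let $m$ be given by (D2) and let $r=2m+2$. We define functions of the variable $y$, wherever this makes sense, by
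$$g_0=f_a,\qquad g_{j+1}=\frac{f_a\,g_j}{g_j'},\qquad \phi_0=y,\qquad\phi_{j+1}=\log|g_j|.$$
They are definable in $(a,y)$, and $f_a=g_j\phi_j'$. If $J$ is an open interval on which $f_a>0$ and $\phi_j$ is $C^1$ with non-vanishing derivative, we put $\ell_j(J)=\inf_J|g_j|\cdot\operatorname{length}(\phi_j(J))$. Then
\begin{equation}\label{eq: ell}
\ell_j(J)\ \le\ \int_Jf_a\ \le\ \sup_J|g_j|\cdot\operatorname{length}(\phi_j(J)).
\end{equation}
Given an integer $N$, let $g(a)$ be the supremum of the sums of at most $N$ terms $\ell_j(J)$, with indices $j\le r$ and pairwise disjoint intervals $J$. This function is definable and $0\le g(a)\le\int f_a$. We show that it satisfies the lower bound if $N$ is large enough.

Fix $a$ such that $L=\int f_a>0$. We measure sets with the probability measure $dt=f_a\,dy/L$, and a dot denotes the derivative $\frac L{f_a}\frac d{dy}$ with respect to $t$. By (D1) and (D2), the set $\{f_a>0\}$ is, up to finitely many points, a union of $\O(1)$ open intervals, on each of which $f_a=u_1$ for a continuous non-singular solution $u(y)$ of one of the systems. This solution is analytic, by the implicit function theorem. After $\O(1)$ further cuts, each interval is of one of two kinds:
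\begin{itemize}
\item[(i)] for some $j\le r$, the function $g_j$ is defined and is a non-zero constant;
\item[(ii)] the functions $g_0,\dots,g_{r+1}$ are all defined and do not vanish.
\end{itemize}

\paragraph*{An algebraic relation.}
Consider an interval of kind (ii). By implicit differentiation, $u'$ is given by rational functions of degree $\O(1)$ in the $r$ quantities $y,e^y,u_i,e^{u_i}$. Hence so are $g_0,\dots,g_r$, with denominators that do not vanish on the interval. Once denominators are cleared, the $(\delta+1)^{r+1}$ monomials $g^\alpha=g_0^{\alpha_0}\cdots g_r^{\alpha_r}$, $\alpha\in\{0,\dots,\delta\}^{r+1}$, lie in a space of polynomials of dimension $\O(\delta^r)$. So there is an integer $\delta\geq1$, depending only on $f$, such that a non-trivial relation
\begin{equation}\label{eq: relation}
\sum_{\alpha\in\{0,\dots,\delta\}^{r+1}}c_\alpha g^\alpha=0
\end{equation}
with real coefficients holds on the interval.

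\paragraph*{Some $g_j$ varies slowly.}
On the same interval, let $\lambda_j=\dot g_j/g_j=L/g_{j+1}$ for $j\le r$. For $R\ge1$, let $B$ be the set where $|\lambda_j|>R$ for all $j\le r$. We claim that $B$ has measure $\O(1/R)$.

For $j<r$, the function $1/\lambda_j=g_{j+1}/L$ is monotone, its derivative with respect to $t$ is $\lambda_{j+1}/\lambda_j$, and its values on $B$ lie in $[-1/R,1/R]$. Hence $\int_B|\lambda_{j+1}/\lambda_j|\,dt\le2/R$. By Markov's inequality, removing a set of measure $\O(1/R)$ from $B$ leaves a set $B'$ on which $|\lambda_{j+1}|\le|\lambda_j|/(4\delta)$ for all $j<r$.

For two distinct non-zero terms of \eqref{eq: relation}, let $\psi=\log|c_\alpha g^\alpha/c_\beta g^\beta|$. Then $\dot\psi=\sum_j(\alpha_j-\beta_j)\lambda_j$. On $B'$, the first non-zero term of this sum is, in absolute value, at least three times the sum of the others, so $|\dot\psi|\ge R/2$. Since $\psi$ has $\O(1)$ intervals of monotonicity, the part of $B'$ where $|\psi|\le(r+1)\log(\delta+1)$ has measure $\O(1/R)$. But at every point, this inequality is satisfied by the two largest terms of \eqref{eq: relation}. There are $\O(1)$ pairs of terms, and the claim follows.

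\paragraph*{Conclusion.}
Choose $R$, independently of $a$, so that the sets $B$ have total measure at most $\epsilon/2$. Apply (D1), viewing $L$ and $R$ as additional parameters. Up to finitely many points, the rest of $\{f_a>0\}$ is a disjoint union of $\O(1)$ intervals, on each of which some $\log|g_j|$ is $R$-Lipschitz in $t$. Cut them into $\O(R/\epsilon)$ intervals $J$ of measure at most $\epsilon/(2R)$. On each of these, $\sup|g_j|\le e^{\epsilon/2}\inf|g_j|$, so $\ell_j(J)\ge e^{-\epsilon/2}\int_Jf_a$ by \eqref{eq: ell}. Thus $g(a)\ge e^{-\epsilon/2}(1-\epsilon/2)L\ge(1-\epsilon)L$, for a value of $N$ that does not depend on $a$.
\end{proof}

\section{Combinatorial digression: sums of products of factorials}\label{sec: sums}

We call \emph{standard} a function of the form
$$c\ n^{\mu n}\exp\left(P(n^{1/q})\right)\ n^\beta(\log n)^k,$$
where $c>0$, $\mu\in\mathbb Q$, $\beta\in\R$, $k\in\N$, $q\ge1$ is an integer, and $P$ is a real polynomial of degree at most $q$ with $P(0)=0$. Standard functions are definable. Up to asymptotic equivalence, they are preserved by increasing affine changes of variable with rational coefficients.

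A real sequence $(u_n)$ is \emph{tame} along a residue class if, for every $\epsilon>0$, there is a definable function $g\ge0$ such that $e^{-\epsilon}g(n)\le u_n\le e^\epsilon g(n)$ for all large $n$ in the class. By (D1), such a sequence is eventually zero or eventually positive along the class, and $u_n/h(n)$ has a limit in $[0,\infty]$ along the class for every positive definable function $h$.

\subsection{Tame P-recursive sequences}

A sequence is \emph{P-recursive} if it satisfies a non-trivial homogeneous linear recurrence with polynomial coefficients. We use the theorem of Birkhoff and Trjitzinsky \cite{BT}; see \cite{WZ} for this formulation and \cite{Immink} for a modern treatment. It states that a recurrence of order $r$ has $r$ linearly independent formal solutions
\begin{equation}\label{eq: BT}
n^{\mu n}\exp\left(Q(n^{1/q})\right)\,n^\alpha\sum_{j=0}^k(\log n)^j\,S_j(n^{-1/q}),
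\end{equation}
where $\mu\in\mathbb Q$, $\alpha\in\mathbb C$, $Q$ is a complex polynomial of degree at most $q$ and the $S_j$ are formal power series. Moreover, these are the asymptotic expansions of a basis of the space of solutions for large $n$. We normalize $Q$ so that $Q(0)=0$ and its coefficient of degree $q$ has imaginary part in $(-\pi,\pi]$.

\begin{lemma}\label{lm: standard}
If a P-recursive sequence is tame and eventually positive along a residue class, then it is equivalent to a standard function along that class.
\end{lemma}

\begin{proof}
Subsequences along arithmetic progressions are P-recursive, so we may assume that the class is $\N$. Write $u_n$ in the basis above, and group the terms that have the same $\mu$, $Q$ and $\operatorname{Im}\alpha$. By linear independence, each group that occurs has a non-zero formal expansion, hence a leading term. Keeping the leading terms of largest order of magnitude, we get
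$$u_n=h(n)\left(v_n+o(1)\right),\qquad v_n=\sum_jc_je^{i\theta_j(n)}.$$
Here $h$ is standard, the sum is finite and non-empty, the $c_j$ are non-zero, and the functions $\theta_j(n)=\operatorname{Im}Q_j(n^{1/q})+\operatorname{Im}(\alpha_j)\log n$ are pairwise distinct.

For $j\ne l$, write $\theta_j(t)-\theta_l(t)=\tau t+\eta(t)$, with $|\tau|<2\pi$ and $\eta'(t)=\O(t^{-1/q})$. We check that the partial sums of $\sum_ne^{i(\tau n+\eta(n))}/n$ are bounded. The function $e^{i\eta(t)}/t$ has bounded variation on $[1,\infty)$. If $\tau\ne0$, Abel summation applies. If $\tau=0$, the partial sums are within $\O(1)$ of the integrals of $e^{i\eta(t)}/t$. These are bounded, by integration by parts, since $1/(t\eta'(t))$ is eventually monotone and bounded.

It follows that $\sum_{n\le N}|v_n|^2/n\sim\sum_j|c_j|^2\log N$, so $0<\limsup u_n/h(n)<\infty$. By tameness, this upper limit is a limit.
\end{proof}

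\subsection{Tameness of sums over a polytope}

Let $W$ be any function of the form \eqref{eq: W}, with $\alpha_i>0$ and $\omega_i=\pm1$, extended by 0 outside $\N^p$. A \emph{combination of translates} of $W$ is a finite sum $w(x)=\sum_zb(z)W(x-z)$, with $z\in\N^p$ and $b(z)\in\R$. In this section $\|\cdot\|$ is the maximum norm.

\begin{proposition}\label{prop: sums}
Let $\Lambda$ be a subgroup of $\Z^p$ and let $\sigma\colon\Z^p\to\Z$ be linear. There is an integer $M\ge1$ with the following property. Let $X$ be a coset of $\Lambda$ such that $\|x\|\le\kappa\sigma(x)$ on $X\cap\N^p$, for some integer $\kappa\geq1$. Let $w$ be a combination of translates of $W$, and let
$$u_n=\sum_{x\in X,\ \sigma(x)=n}w(x),\qquad\bar u_n=\sum_{x\in X,\ \sigma(x)=n}|w(x)|.$$
Then $(u_n)$ is P-recursive, and $(\bar u_n)$ is tame along every residue class modulo $M$.
\end{proposition}

\begin{proof}
The multivariate D-finite series include the rational series and are closed under products, Hadamard products and diagonals \cite{Lipshitz}. In one variable, they are the series with P-recursive coefficients. The series $\frac1{1-t}\sum_xw(x)Y^x$ is D-finite, as it is a product of a polynomial and of univariate D-finite series. The series $\sum_{x\in X\cap\N^p}Y^xt^{\kappa\sigma(x)}$ is rational, since $X\cap\N^p$ is a finite union of translates of the finitely generated monoid $\Lambda\cap\N^p$. Take the Hadamard product of these two series and divide it by $\prod_i(1-Y_i)$. Since $\|x\|\le\kappa\sigma(x)$, the full diagonal of the result is $\sum_nu_nt^{\kappa n}$. So $(u_n)$ is P-recursive.

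We turn to tameness. For $I\subseteq\{1,\dots,p\}$, let $\Lambda_I$ be the group of elements of $\Lambda$ whose coordinates in $I$ vanish, and write $\sigma(\Lambda_I)=M_I\Z$ with $M_I\geq0$. We let $M$ be the product of the non-zero $M_I$. Fix an isomorphism $\iota_I\colon\Z^d\to\Lambda_I\cap\ker\sigma$, where $d$ depends on $I$, extend it linearly to $\R^d$, and write $x\oplus h=x+\iota_I(h)$. Let $c\ge1$ be an integer such that $\|\iota_I(h)\|\le c\|h\|$ for all $I$ and $h$.

Fix a small $\epsilon>0$. We will choose an integer $R$ large in terms of $\epsilon$, and then an integer $N$ large in terms of $\epsilon$ and $R$. For $\xi\in\{0,\dots,N\}^I$, the \emph{stratum} $(I,\xi)$ is the set of $y\in\R^p$ with $y_i=\xi_i$ for $i\in I$ and $y_i>N$ for $i\notin I$. Each point of $\N^p$ lies in exactly one stratum.

Let $s$ bound the coordinates of the translations occurring in $w$. Put $s_i=s$ if $\omega_i=1$ and $s_i=0$ otherwise. At the integer points that agree with $\xi$ on $I$ and whose other coordinates are at least $N/2$, we have
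$$w(y)=U(y)\,\Pi(y),\qquad U(y)=\prod_{i\notin I}\alpha_i^{y_i}\,\big((y_i-s_i)!\big)^{\omega_i},$$
where $\Pi$ is a polynomial of degree at most $ps$, which depends on the stratum. We extend $U$ to real arguments by means of the Gamma function. Let $\tilde w$ be obtained from $U\,|\Pi|$ by replacing each factorial by Stirling's equivalent. It is definable on the stratum, and it is within a factor $e^\epsilon$ of $U\,|\Pi|$ if $N$ is large.

\paragraph*{Step 1: regular points.}
Say that a point $x\in X$ of the stratum $(I,\xi)$ is \emph{regular} if $w(x)\ne0$ and
\begin{itemize}
\item[(a)] no coordinate of $x$ lies in $(N,N+2c]$;
\item[(b)] $|w(x)|$ is at least $\epsilon$ times the average of $|w(x\oplus h)|$ over $h\in\{-R,\dots,R\}^d$.
\end{itemize}
We claim that, for regular $x$, we have $\max\tilde w\le e^\epsilon\min\tilde w$ on $x\oplus[-2,2]^d$.

The second derivative of $\log(y!)$ is $\O(1/y)$. So there is a vector $\eta\in\R^d$ such that
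$$U(x\oplus Rt)=U(x)\exp\left(\langle\eta,t\rangle+\O(R^2/N)\right)\qquad(t\in[-1,1]^d).$$
Let $Q(t)=\Pi(x\oplus Rt)/\Pi(x)$, and let $\|Q\|\ge1$ be the largest absolute value of a coefficient of $Q$. On one of the corner cubes of side $\frac12$ in $[-1,1]^d$, we have $\langle\eta,t\rangle\ge\|\eta\|/2$. All norms on polynomials of bounded degree are equivalent. Hence, for large $R$, the average of $|Q|$ over the points of $\frac1R\Z^d$ in that cube is at least a fixed positive multiple of $\|Q\|$. Condition (b) now gives $e^{\|\eta\|/2}\|Q\|=\O(1/\epsilon)$, with a constant independent of $x$, $R$ and $N$. Thus $\eta$ and $Q$ are bounded in terms of $\epsilon$, and for $\|t\|\le2/R$ we get
$$\tilde w(x\oplus Rt)/\tilde w(x)=1+\O_\epsilon(1/R)+\O(R^2/N).$$
The claim therefore holds for a suitable $R$ and for all $N$ at least equal to some $N_0$.

\paragraph*{Step 2: regular points carry most of the sum.}
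For a given $I$, each map $x\mapsto x\oplus h$ with $h\in\Z^d$ permutes $\{x\in X\mid\sigma(x)=n\}$. So the points that fail (b) contribute at most $2^p\epsilon\bar u_n$ to $\bar u_n$. Now let $N$ run over $\mathcal N=\{N_0+2cj\mid j\in\N,\ j\le p/\epsilon\}$. A given point fails (a) for at most $p$ of these values. Hence, for each $n$, there is some $N\in\mathcal N$ for which the regular points contribute at least $(1-(2^p+1)\epsilon)\bar u_n$.

\paragraph*{Step 3: comparison with an integral.}
Fix $N\in\mathcal N$ and let $n$ run over a residue class modulo $M$. If $M_I=0$, the set of $x\in X$ that agree with $\xi$ on $I$ and satisfy $\sigma(x)=n$ is empty for large $n$. Otherwise, this set is either empty for all $n$ in the class, or equal to $x(n)\oplus\Z^d$ for an affine function $x(n)$. We keep only the strata of this last kind.

Say that $h\in\R^d$ is \emph{flat} if the box $x(n)\oplus(h+[-1,1]^d)$ lies in the stratum and in the ball of radius $\kappa n+2c$, and $\max\tilde w\le e^\epsilon\min\tilde w$ on this box. This condition is definable in the real variables $(n,h)$. Let
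$$J_N(n)=\sum_{(I,\xi)}\ \int_{h\text{ flat}}\tilde w(x(n)\oplus h)\,dh,$$
where an integral over $\R^0$ is an evaluation. Split $\R^d$ into the cells $h_0+[0,1)^d$, $h_0\in\Z^d$, and put $x=x(n)\oplus h_0$. If the cell contains a flat point, then $x$ is in the stratum and the cell contributes at most $e^{2\epsilon}|w(x)|$. If $x$ is a regular point of the stratum, then the whole cell is flat by (a) and Step 1, and it contributes at least $e^{-2\epsilon}|w(x)|$. With Step 2, this gives, for large $n$ in the class,
$$e^{-2\epsilon}\left(1-(2^p+1)\epsilon\right)\bar u_n\ \le\ \max_{N\in\mathcal N}J_N(n)\ \le\ e^{2\epsilon}\bar u_n.$$
By Proposition~\ref{prop: integrals}, the middle term is within a factor $1-\epsilon$ of a definable function of $n$. Since $\epsilon$ is arbitrary, $(\bar u_n)$ is tame.
\end{proof}

\begin{remark}
Garrabrant and Pak \cite{GP} discuss equivalents along residue classes for sums of products of binomial coefficients. Those sums grow at most exponentially, whereas the ones we need do not.
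\end{remark}

\section{Estimating connectedness}\label{sec: connectedness}

We return to the notation of Section~\ref{sec: counting}. By Lemma~\ref{lm: bijection} and Proposition~\ref{prop: W}, we may apply Proposition~\ref{prop: sums} with $\Lambda=X_0$ and $X=X_0$ or $X_1$. Let $M$ be the resulting modulus. Let $W_n$ (resp. $C_n$) be the total weight of the structures (resp. connected structures) of size $n$, rooted or not.

Take first $w=W$, so that $u_n=\bar u_n$. By Lemma~\ref{lm: standard}, along each class modulo $M$, the contributions of $X_0$ and of $X_1$ to $W_n$ are each eventually zero or equivalent to a standard function. Consider the fastest growing of these finitely many functions, and let
$$\Phi(n)=n^{\mu n}\exp\left(P(n^{1/q})\right)$$
be its main factor. There is a constant $a>0$ such that $W_n\le n^a\Phi(n)$ for all $n\ge2$, and $W_n\ge n^{-a}\Phi(n)$ for infinitely many $n$.

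\begin{lemma}\label{lm: mu}
The number $\mu$ is the maximum of $-\chi(x)$ over the non-negative vectors $x$ in the real span of $X_0$ such that $\sigma(x)=1$, and $\mu>0$. The type $x$ of any size $n$ structure satisfies
\begin{equation}\label{eq: crude}
W(x)=n^{-\chi(x)}e^{\O(n)}\qquad\text{and}\qquad-\chi(x)\le\mu n+\O(1).
\end{equation}
\end{lemma}

\begin{proof}
The first estimate holds because $\log(m!)=m\log n+\O(n)$ for $m\le\kappa n$. Let $\mu'$ be the maximum in the statement. It is taken over a rational polytope, so it is attained at a rational point. The multiples of that point lying in $X_0$ show that $\mu\ge\mu'$. By Dickson's lemma, every element of $X_1\cap\N^p$ is within bounded distance of $X_0\cap\N^p$. So $-\chi(x)\le\mu'n+\O(1)$ for all types of size $n$. There are $\O(n^p)$ such types, whence $\mu\le\mu'$.

Finally, $G$ has a free subgroup $F$ of finite index and rank at least 2. The quotient graph $F\backslash T$ of the unrooted structure $G\times_FT$ has negative Euler characteristic, so $\mu>0$.
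\end{proof}

The next statement adapts Bender's method \cite{Bender}, which is also used in \cite[Section 6]{BNW}, to series in several variables.

\begin{proposition}\label{prop: Bender}
For every $A>0$, there is a combination $w$ of translates of $W$ such that
$$\sum_{x\in X_1,\ \sigma(x)=n}|C(x)-w(x)|=\O\left(n^{-A}\Phi(n)\right).$$
Moreover, $C_n\ge n^{-\O(1)}\Phi(n)$ for infinitely many $n$.
\end{proposition}

\begin{proof}
We grade series by $\sigma$. The \emph{norm} of a series is the sum of the absolute values of its coefficients; it is submultiplicative. Since $\mu>0$, the function $\log\Phi$ is increasing and convex on $[K,\infty)$ if $K$ is a large integer. Then $\Phi(j)\Phi(n-j)\le\Phi(K)\Phi(n-K)$ for $K\le j\le n-K$, and $\Phi(n-K)=\O(n^{-\mu K}\Phi(n))$. If in addition $\mu K\ge A+2a+1$, we obtain
\begin{equation}\label{eq: errors}
\max_{j\le n-K}W_j+\sum_{j=K}^{n-K}W_jW_{n-j}=\O\left(n^{-A}\Phi(n)\right).
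\end{equation}

Split $\mathbf C=\mathbf C_{<K}+\mathbf C_{\ge K}$ according to degree, and let $\mathbf B=\exp(-\mathbf C_{<K})$ and $\mathbf E=\exp(\mathbf C_{\ge K})$. As $\mathbf C_{<K}$ is a polynomial, $\mathbf B$ and $\mathbf B^{-1}$ have finite norm. By \eqref{eq: exp}, $\mathbf E=\mathbf B\mathbf W$. Coefficientwise, we have $0\le\mathbf E\le\mathbf W$ and $0\le\mathbf E-1-\mathbf C_{\ge K}\le(\mathbf E-1)^2$. Therefore, by \eqref{eq: errors}, the degree $n$ parts of $\mathbf E-\mathbf C$ and of $\mathbf E-\mathbf B_{<K}\mathbf W=\mathbf B_{\ge K}\mathbf W$ both have norm $\O(n^{-A}\Phi(n))$. The coefficients of $\mathbf B_{<K}\mathbf W$ provide the required $w$.

The same estimates, applied to $\mathbf W=\mathbf B^{-1}\mathbf E$, give
$$W_n=\O\left(\max_{0\le j<K}C_{n-j}+n^{-A}\Phi(n)\right).$$
Taking $A>a$ proves the last statement.
\end{proof}

\begin{lemma}\label{lm: rooting}
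We have $H_n\ge n^{-\O(1)}\Phi(n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $Z=G\times_HS$ be a connected unrooted structure of size $n$. After a conjugation, $S$ meets $D$. Add to $S$ the $H$-translates of the segment of $D$ that joins $o$ to $S$. The resulting tree has all its leaves in $Ho$, so it is $T_H$, as in the proof of Lemma~\ref{lm: bijection}. We added $\O(1)$ orbits of vertices, so $n\le|H|\le n+\O(1)$. Moreover $S$ is the union of the bi-infinite lines of $T_H$, so $H$ determines $Z$. Weights are at most 1, and therefore $C_n\le2(H_n+\dots+H_{n+\O(1)})$. We conclude with Proposition~\ref{prop: Bender}.
\end{proof}

\begin{proposition}\label{prop: dichotomy}
Along each residue class modulo $M$, one of the following holds:
\begin{itemize}
\item[(1)] $H_n\sim c\,\Phi(n)\,n^\beta(\log n)^k$ for some $c>0$, $\beta\in\R$ and $k\in\N$;
\item[(2)] $H_n=\O(n^{-A}\Phi(n))$ for every $A>0$.
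\end{itemize}
Case (1) occurs for at least one class.
\end{proposition}

\begin{proof}
If (2) fails, there is $A>0$ such that $H_n\ge n^{-A}\Phi(n)$ for infinitely many $n$ in the class. Take $w$ from Proposition~\ref{prop: Bender}, with $A+1$ in place of $A$, and form the sums $u_n$ and $\bar u_n$ over $X_1$. By \eqref{eq: Hn}, and since $C(x)\ge0$, both are within $\O(n^{-A-1}\Phi(n))$ of $H_n$.

By Proposition~\ref{prop: sums}, $(\bar u_n)$ is tame. So $\bar u_n/(n^{-A}\Phi(n))$ has a limit along the class, and this limit lies in $[1,\infty]$. It follows that $H_n\sim\bar u_n\sim u_n$. Thus the P-recursive sequence $(u_n)$ is tame and eventually positive along the class, and it is equivalent to a standard function by Lemma~\ref{lm: standard}. That function is within a power of $n$ of $\Phi(n)$, so it has the form (1). The last statement follows from Lemma~\ref{lm: rooting}.
\end{proof}

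\section{Asymptotics of finitely generated subgroups of $G$}\label{sec: asymptotics}

\subsection{Asymptotic behavior of the number of subgroups}

It remains to exclude case (2) of Proposition~\ref{prop: dichotomy}. We do this by a surgery that changes the size of a subgroup by a prescribed amount.

\begin{lemma}\label{lm: surgery}
Suppose that $G$ acts faithfully on $T$. For every large enough fixed integer $j$, we have $H_n\le n^{\O(1)}H_{n+j}$ as $n$ tends to infinity.
\end{lemma}

\begin{proof}
In this proof, the edges, cycles and bridges of a structure $Z$ are those of $G\backslash Z$. A \emph{switch} cuts two edges of the same type and glues the four halves back crosswise. It preserves the combinatorial type, and hence the size. An edge is \emph{free} if its stabilizer is trivial. A connected structure is \emph{open} if it has a free edge lying on a cycle.

\paragraph*{Step 1: merging open structures.}
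There is a free finite index subgroup $F$ such that $F\backslash T$ has no bridge. Indeed, start with any free finite index subgroup. Its quotient graph has no leaf, so a bridge has cycles on both sides, and its lifts lie on a cycle in a double cover that is non-trivial on both sides. Hence the mod 2 homology cover has no bridge. Let $Z_0$ be the unrooted structure $G\times_FT$.

The structure $Z_0$ is connected, and it has an edge of each free type on a cycle. Both properties are preserved if we switch such an edge with an edge of the same type lying on a cycle of a disjoint open structure. So any $l$ open structures, at most one of them rooted, can be merged with $Z_0$ into a connected structure by $l$ switches.

\paragraph*{Step 2: opening a structure.}
For each edge type $i$, we build a connected unrooted structure $Y_i$ that has a bridge of type $i$, with a cycle of free edges on each side.

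Let $(e,L)$ represent the type $i$. In either of the half-trees determined by $e$, choose an edge $e'$ for which $L'=L\cap G_{e'}$ is minimal. An element of $L$ that fixes an edge beyond $e'$ also fixes $e'$. By minimality, $L'$ fixes all the edges beyond $e'$, and so it fixes arbitrarily large balls. The action is faithful, with finite quotient and finite stabilizers, so $L'=1$.

Let $\gamma$ be the segment between the midpoints of the two edges chosen in this way. The quotient of $G\times_L(L\gamma)$ is a path that contains an edge of type $i$ and ends with two free half-edges. We close each end as follows. In a copy of $Z_0$, cut an edge of the right type, glue the matching half to the path and discard the other half. Then repeatedly delete the vertices of degree 1. Since $F$ has rank at least 2, each copy of $Z_0$ retains a cycle, and the path survives. This gives $Y_i$.

If a connected structure $Z$ has an edge of type $i$, switch that edge with the bridge of $Y_i$. Each resulting component contains a side of the bridge. So $Z\sqcup Y_i$ becomes a union of one or two open structures.

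\paragraph*{Step 3: adjusting the size.}
Apply Step 2 to the unrooted structure $Z=T$, which has size 1. Since $Y_i$ is itself open, the additive semigroup generated by the sizes of the unrooted open structures contains $|Y_i|$ and $|Y_i|+1$. Hence it contains all large integers.

Now let $Z$ be a connected rooted structure of large size $n$. It has an edge, say of type $i$. Add to $Z$ the structures $Y_i$ and $Z_0$, and unrooted open structures of total size $j-|Y_i|-|Z_0|$. By Steps 2 and 1, $\O(j)$ switches produce a connected rooted structure of size $n+j$. We recover $Z$ by undoing the switches and taking the component of the root, and there are $\O(n^2)$ possibilities for each switch. So this construction is at most $n^{\O(j)}$-to-one.
\end{proof}

\begin{theorem}\label{thm: main}
Let $G$ be a finitely generated virtually free group that is not virtually cyclic, with size defined as in Section~\ref{sec: description}. There are integers $M,q\ge1$, a rational number $\mu>0$ and a real polynomial $P$ of degree at most $q$ with the following property. For every residue $j$ modulo $M$, there are $c_j>0$, $\beta_j\in\R$ and $k_j\in\N$ such that the number of size $n$ subgroups of $G$ satisfies
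$$H_n\sim c_j\ n^{\mu n}\exp\left(P(n^{1/q})\right)\ n^{\beta_j}(\log n)^{k_j}\qquad(n\to\infty,\ n\equiv j\bmod M).$$
\end{theorem}

\begin{proof}
Let $G_T$ be the finite kernel of the action on $T$. If a size $n$ subgroup $H$ does not contain $G_T$, then $HG_T$ has the same Stallings graph as $H$, and its size is $n/[HG_T:H]\le n/2$. By \eqref{eq: crude}, we then have $-\chi(\Gamma(H))\le\mu n/2+\O(1)$, and the number of such subgroups is at most $n^{\mu n/2}e^{\O(n)}$.

So, along a class in case (1) of Proposition~\ref{prop: dichotomy}, there are at least $n^{-\O(1)}\Phi(n)$ size $n$ subgroups containing $G_T$. The subgroups containing $G_T$ correspond to those of $G/G_T$, with the same sizes. Apply Lemma~\ref{lm: surgery} to $G/G_T$, for $M$ consecutive values of $j$. We find that $H_n\ge n^{-\O(1)}\Phi(n)$ for all large $n$, so every class is in case (1).
\end{proof}

\subsection{Asymptotic behavior of the rank}

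Let $r(H)=1-\chi(\Gamma(H))$. By Bass--Serre theory, this is the torsion-free rank of the abelianization of $H$. For $\PSL$, it is the last component of the isomorphism type in \cite{BNW}, where its expected value is shown to be equivalent to $n/6$.

\begin{corollary}
Every size $n$ subgroup of $G$ satisfies $r(H)\le\mu n+\O(1)$. For each $\epsilon>0$, the proportion of size $n$ subgroups with $r(H)\le(\mu-\epsilon)n$ is at most $n^{-\epsilon n}e^{\O(n)}$. In particular, the expected value of $r(H)$ is equivalent to $\mu n$.
\end{corollary}

\begin{proof}
This follows from \eqref{eq: crude}, since $C(x)\le W(x)$ and $H_n=n^{\mu n}e^{\O(n)}$.
\end{proof}

\subsection{Explicit equivalents for free products}

Let $G=G_1\ast\dots\ast G_k\ast F_s$, with the size of Example~\ref{ex: free products}, and let $m_i=|G_i|$. Here the method of \cite{BNW08,BNW} applies. The one new feature is that the absence of leaves may cost a constant factor. Put
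$$S_i(z)=\sum_{K\le G_i}\frac{(1+z)^{[G_i:K]}-1}{[G_i:K]},$$
except when $(k,s)=(2,0)$, where we subtract $z$ from this polynomial. Let $t_i(n)=n!\,[z^n]e^{S_i(z)}$, and let $I_n$ be the number of partial injections of an $n$-element set. The polynomial $S_i$ has non-negative coefficients, a positive linear term and leading term $z^{m_i}/m_i$. By \cite[Proposition 4.4 and Remark 4.5]{BNW} and by \cite{BNW08}, respectively,
\begin{equation}\label{eq: saddle}
t_i(n)\sim\frac1{\sqrt{m_i}}\left(\frac ne\right)^{n(1-1/m_i)}e^{P_i(n^{1/m_i})}\qquad\text{and}\qquad\frac{I_n}{n!}\sim\frac{e^{2\sqrt n-1/2}}{2\sqrt\pi\,n^{1/4}},
\end{equation}
where $P_i$ is a computable polynomial of degree less than $m_i$.

\begin{theorem}\label{thm: free products}
Let $\nu=3$ if $G$ is $\Z_2\ast\Z_2\ast\Z_2$ or $\Z_2\ast\Z$. Let $\nu=1$ if $G$ is $A\ast\Z_2\ast\Z_2$ or $A\ast\Z$, with $A$ finite of order at least 3. Let $\nu=0$ otherwise. Then
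$$H_n\sim e^{-\nu}\ \frac{t_1(n)\cdots t_k(n)\,I_n^s}{(n-1)!}.$$
\end{theorem}

\begin{proof}
Identify $\pi^{-1}(o)$ with $[n]=\{1,\dots,n\}$, the root being 1. A rooted structure is then given by a partial injection of $[n]$ for each basis letter and, for each $i$, by disjoint non-empty blocks of $[n]$, each embedded in its own transitive $G_i$-set, up to isomorphism. A block $Y$ in $G_i/K$ corresponds to vertices of degree $|K||Y|$. So the only forbidden blocks are the singletons in a regular $G_i$-set. We use these to represent the points that lie in no block, and we call such points \emph{idle} at $i$. Blocks then have exponential generating series $\sum_\Omega((1+z)^{|\Omega|}-1)/|\Aut\Omega|$, over the isomorphism classes of transitive $G_i$-sets $\Omega$. This is the sum over $K$ displayed above.

Call \emph{ports} the $k$ indices $i$, the $s$ basis letters and their inverses. A point is idle at $t^{\pm1}$ if the partial injection $t^{\pm1}$ is undefined there, and we set $m_j=2$ for these $2s$ ports. The degree of a point is the number of ports at which it is not idle. By Lemma~\ref{lm: bijection}, $(n-1)!\,H_n$ counts the connected configurations in which every point other than 1 has degree at least 2.

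Let $A_n=t_1(n)\cdots t_k(n)I_n^s/n!$, and choose uniformly one of the $n!A_n$ configurations counted by this product. By \eqref{eq: saddle}, $A_n$ is equivalent to a standard function with $\mu=s-1+\sum_{i=1}^k(1-1/m_i)>0$. The configuration is disconnected with probability at most $\sum_{j=1}^{n-1}A_jA_{n-j}/A_n$. This is $\O(n^{-\mu})$, by the convexity argument used for \eqref{eq: errors}.

If $(k,s)=(2,0)$, these configurations have no idle point. We have omitted only those in which 1 is idle at one port, and their number is $t_1(n-1)t_2(n)+t_1(n)t_2(n-1)=o(n!A_n)$. This settles that case.

Otherwise there are at least three ports. Let $U_j$ be the set of points idle at port $j$. For a finite factor, the $l$-th factorial moment of $|U_j|$ is $\frac{n!}{(n-l)!}\,t_j(n-l)/t_j(n)\sim n^{l/m_j}$. For a letter, the probabilities that $|U_j|$ equals $u+1$ and $u$ are in the ratio $(n-u)/(u+1)^2$. In both cases $|U_j|/n^{1/m_j}$ tends to 1 in probability. Given their cardinalities, the $U_j$ are independent uniform subsets of $[n]$. For cardinalities $|U_j|\sim n^{1/m_j}$, the $l$-th factorial moment of the number of points of degree at most 1 is therefore equivalent to
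$$\Big(n\sum_j\prod_{i\ne j}n^{1/m_i-1}\Big)^l,$$
where $i$ and $j$ run over the ports. Each sum $\sum_{i\ne j}(1-1/m_i)$ is at least 1, with equality for exactly $\nu$ ports $j$. So the number of points of degree at most 1 converges to a Poisson law of mean $\nu$. The point 1 is among them with vanishing probability, and the result follows.
\end{proof}

\begin{example}
For $\PSL$, the ratio of $H_n$ to the function in \eqref{eq: BNW} tends to $e^{-17/36}/\sqrt{12\pi}$, the constant found in \cite[Corollary 7.2]{BNW} for cyclically reduced graphs. By the proof of Theorem~\ref{thm: main}, the same equivalent holds for $\mathsf{SL}_2(\Z)$ acting on the same tree.

For $\Z_2\ast\Z$ we have $S_1(z)=2z+z^2/2$ and $P_1(z)=2z-1$, so that
$$H_n\sim\frac{e^{-9/2}}{\sqrt{8\pi}}\ n^{\frac n2+\frac34}\exp\left(-\frac n2+4\sqrt n\right).$$
\end{example}

\section{Finite index and free subgroups}\label{sec: finite and free}

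Finite index and freeness can be read off the types of the vertices. A finitely generated subgroup $H$ has finite index if and only if $T_H=T$, that is, if and only if $E$ is the set of all edges at $v$ for every triple $(v,K,E)$ that occurs. It is free if and only if it acts freely on $T_H$, that is, if and only if $K=1$ in every such triple.

\begin{theorem}\label{thm: finite index}
Let $G$ be a finitely generated virtually free group that is not virtually cyclic. Let $a_n$ be the number of index $n$ subgroups (resp. size $n$ free subgroups) of $G$, and let $s_n=a_1+\dots+a_n$. There are integers $M,q\ge1$, a rational number $\mu>0$ and a real polynomial $P$ of degree at most $q$ such that, along each residue class modulo $M$,
$$s_n\sim c\ n^{\mu n}\exp\left(P(n^{1/q})\right)\ n^\beta(\log n)^k,$$
where $c>0$, $\beta\in\R$ and $k\in\N$ depend on the class.

Along each class, either $a_n$ also has an equivalent of this form, with the same $\mu$ and $P$, or $a_n/s_n$ tends to 0 faster than any power of $n$. The first case occurs for at least one class.
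\end{theorem}

\begin{proof}
Add to the balance equations the condition that the coordinates of all forbidden vertex types vanish. Proposition~\ref{prop: W} and Equations~\eqref{eq: Hn} and~\eqref{eq: exp} remain valid, with $a_n$ in place of $H_n$. Section~\ref{sec: connectedness} constructs structures in two places only. In Lemma~\ref{lm: mu}, the subgroup $F$ is both free and of finite index. In Lemma~\ref{lm: rooting}, we have $S=T$ in the finite index case, and $H$ acts freely on $S$ in the free case; so $H$ has finite index or is free, respectively. Proposition~\ref{prop: dichotomy} therefore holds for $a_n$, with a new modulus $M$ and a new function $\Phi$.

Given $A$, the terms $a_j$ with $j\le n-K$ add up to $\O(n^{-A}\Phi(n))$ if $K\ge M$ is large enough. Let $n$ run over a residue class. Each of the $K$ remaining terms is either equivalent to a function $c\,\Phi(n)n^\beta(\log n)^k$ with $c>0$, or negligible compared with all such functions. At least one of the last $M$ terms is of the first kind. Taking $A$ large and adding up, we obtain the equivalent of $s_n$. The statement on $a_n$ follows.
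\end{proof}

\begin{remark}
In the finite index case, the unrooted structures are the products $\Omega\times T$, where $\Omega$ is a finite $G$-set. Their total weight in size $n$ is $|\mathrm{Hom}(G,\mathrm{Sym}(n))|/n!$. So $|\mathrm{Hom}(G,\mathrm{Sym}(n))|$ is also equivalent to a standard function along each residue class modulo $M$.
\end{remark}

\paragraph*{Beyond.}
Our argument gives no procedure for computing the constants $c_j$, $\beta_j$ and $k_j$ from a graph of groups. We do not know whether logarithmic factors, or a dependence on the residue class, actually occur in Theorem~\ref{thm: main}. Theorem~\ref{thm: finite index} also leaves open the behavior of $a_n$ along the classes where it is negligible.

\end{document}
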